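\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{quest}[subsection]{Question}

\title{Subcovers of curves and repeated factors of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\ge 2$, and let $\mu\le 2g$ be the size of the largest matrix block in the complexified endomorphism algebra of its Jacobian. We show that $X$ has at most $\exp(O(\mu+\log^2 g))$ separable subcovers of genus at least two. This gives a bound $C^g$ in the de Franchis--Severi theorem, and the correct order of the exponent when $\mu=O(\log^2 g)$.
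\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The ground field $k$ is algebraically closed, of any characteristic, and logarithms are to base $2$. A \emph{subcover} of a smooth projective curve $X$ is a subfield $k(Y)\subseteq k(X)$ given by a finite separable morphism $X\to Y$ onto a curve of genus at least two. We write $N(X)$ for the number of subcovers. It is finite by the theorem of de Franchis \cite{dF} and Severi.

If $J_X$ is the Jacobian, then $\End(J_X)\otimes\C$ is a product of matrix algebras $M_n(\C)$. Let $\mu(X)$ be the largest $n$ that occurs. This number is at most twice the genus, and it equals $1$ exactly when $\End(J_X)$ is commutative. Our main result reads as follows.

\begin{thm}\label{t-main}
Let $X$ be a smooth projective curve of genus $g\ge 2$, and put $\mu=\mu(X)$. Then
$$
N(X)\le 12^{3\mu}\,g^{\frac12\log g+9}.
$$
Moreover, there is a sequence of complex curves with $\mu=1$ and $g\to\infty$ for which
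$$
N(X)\ge g^{(\frac14-o(1))\log g}.
$$
\end{thm}

We prove this in Section 5, along the following lines. A subcover $Y$ defines an orthogonal projection $P_Y$ in a Hermitian space of dimension $2g$ on which $\End(J_X)$ acts. A three-dimensional subspace, chosen at random compatibly with this action, lies close to the image of $P_Y$ with probability at least $(2g)^{-3}12^{-3(\mu-1)}$ (see Section 3). So it is enough to count the subcovers close to one fixed subspace. Intersection theory on $X\times X$ shows that at most $24(g(Z)-1)$ of these are maximal in a given subcover $Z$ (see Sections 3 and 4). Closeness passes from a field to every larger one, so we can count along chains of subfields while keeping the subspace fixed. Thus the factor which is exponential in $\mu$ is paid only once.

The theorem has three consequences. First, $N(X)\le C^g$ for an absolute constant $C$, for all curves and in all characteristics. Second, for curves with $\mu=O(\log^2g)$ we get $\log N(X)=O(\log^2 g)$, and this order cannot be lowered even for commutative endomorphism rings. Third, a complex curve can have exponentially many subcovers only if an abelian variety of bounded dimension occurs in its Jacobian with multiplicity proportional to $g$ (see Section 6).

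The same method applies to a fixed target, and to fibrations of varieties of higher dimension.

\begin{thm}\label{t-fixed}
Let $X,Y$ be smooth projective curves of genera $g,h\ge2$. Then there are at most $24\cdot 9^{6\mu(X)}(g-1)$ finite separable morphisms $X\to Y$.
\end{thm}

\begin{thm}\label{t-pencils}
Let $X$ be a smooth complex projective variety of dimension at least two and irregularity $q$, and define $\mu$ as above using $\Alb(X)$. Up to isomorphism of the base, there are at most $12^{3\mu}q^4$ surjective morphisms with connected fibres from $X$ onto curves of genus at least two.
\end{thm}

These results bear on the two basic quantitative problems attached to the de Franchis--Severi theorem (cf. \cite{Kani,Heier,NP}).

\begin{quest}\label{q}
Let $X$ be a curve of genus $g\ge 2$. Is $\log N(X)=O(\log^2g)$? Is the number of finite separable morphisms from $X$ onto a fixed curve of genus at least two bounded by a polynomial in $g$?
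\end{quest}

We answer the first question positively when $\mu=O(\log^2g)$, and the second when $\mu=O(\log g)$. We do not answer either of them for arbitrary curves.

Howard and Sommese \cite{HS} proved $\log N(X)=O(g^2\log g)$ over $\C$. Kani \cite{Kani} proved $\log N(X)=O(g^2)$ in every characteristic (see also \cite{AP}), and he found curves with $\log N(X)\ge c\log^2g$. The order of the lower bound in Theorem \ref{t-main} is therefore his; we only check that it is reached with $\mu=1$. The best earlier upper bound known to us is Tanabe's $(cg)^{5g}$ over $\C$ \cite{Tanabe2}. For a fixed target of bounded genus the earlier bounds are also of the form $g^{O(g)}$ \cite{Tanabe1,NP,Chamizo}.

Counting subcovers by packing the associated correspondences goes back to \cite{HS,Kani}. The inequalities we use are forms of the Castelnuovo--Severi inequality, and the one behind Theorem \ref{t-fixed} is the gap principle of Mumford \cite{Mumford-Mordell} for a constant curve. Passing to a random cap and then estimating a second moment is the method of the Elias bound in coding theory \cite{vL}.

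%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notation and conventions.}
Curves are smooth, projective and connected, and $g(Y)$ is the genus of $Y$. We count $X$ among its own subcovers. For subcovers $Y,Z$ of $X$ we write $Y\le Z$ if $k(Y)\subseteq k(Z)$. Every field between $k(Y)$ and $k(X)$ is again a subcover. We say that $Y$ is \emph{maximal in} $Z$ if $k(Y)\subsetneq k(Z)$ and no field lies strictly between the two. In that case the Hurwitz formula gives
\begin{equation}\label{e-hurwitz}
g(Y)-1\le \tfrac12(g(Z)-1).
\end{equation}

A \emph{projection} of a Hermitian space always means an orthogonal projection. For self-adjoint operators, $M\ge M'$ means that $M-M'$ is positive semi-definite.

\subsection{Endomorphism algebras.}\label{ss-end}
Let $B$ be a polarized abelian variety and put $R=\End(B)\otimes\C$. Let $x\mapsto x^\dagger$ be the antilinear extension to $R$ of the Rosati involution. Let $\Tr$ be the linear extension of the trace on the rational Tate module $V_\ell B$, where $\ell$ is a prime invertible in $k$. The trace is integral on $\End(B)$, it is invariant under the Rosati involution, and $\Tr(xx^\dagger)>0$ for nonzero $x\in\End(B)$ \cite[\S\S19--21]{Mumford-AV}. Hence $\Tr(xy^\dagger)$ is a positive definite Hermitian form on $R$, and left multiplication makes $R$ a finite-dimensional $C^*$-algebra. So
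$$
R\simeq \prod_j M_{n_j}(\C),
$$
with $\dagger$ corresponding to the conjugate transpose. We put $\mu(B)=\max n_j$, so that $\mu(X)=\mu(J_X)$.

Fix an embedding $\Q_\ell\subset\C$ and let $H=V_\ell B\otimes_{\Q_\ell}\C$. This is a faithful $R$-module of dimension $2\dim B$, and it is a direct sum of standard modules $\C^{n_j}$. We give it the orthogonal sum of the standard Hermitian products. Then:

$\bullet$ $x^\dagger$ is the adjoint of $x$ on $H$, and $\Tr$ is the trace on $H$;

$\bullet$ $H=H_1\oplus\dots\oplus H_s$ is an orthogonal sum of irreducible $R$-modules, each of dimension at most $\mu(B)$.

In particular $\mu(B)\le 2\dim B$. Suppose that $B$ is isogenous to $\prod A_i^{m_i}$, with the $A_i$ simple and pairwise non-isogenous, and that $\End(A_i)\otimes\Q$ has dimension $e_i^2$ over its centre. Then $\mu(B)=\max m_ie_i$.

\subsection{Correspondences.}\label{ss-corr}
Let $D$ be a divisor on a product of curves $X\times Y$. Write $d_1(D),d_2(D)$ for its degrees over the two factors, and $u_D\colon J_Y\to J_X$ for the homomorphism it induces. Weil's formula \cite{Weil} states that
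\begin{equation}\label{e-weil}
D\cdot E=d_1(D)d_2(E)+d_2(D)d_1(E)-\Tr(u_E^\dagger u_D),
\end{equation}
where the adjoint is taken for the canonical polarizations. The graph of a morphism $f\colon X\to Y$ of degree $d$ has degrees $1$ and $d$, and it induces $f^*$. We have $(f^*)^\dagger=f_*$ and $f_*f^*=d$.

Now assume that $f$ defines a subcover, and let $H$ be the Hermitian space attached to $J_X$. Then
$$
P_Y:=\tfrac1d f^*f_*
$$
is a projection of $H$ of rank $2g(Y)\ge4$ which preserves each $H_a$. If $Y\le Z$, then $P_ZP_Y=P_Y$, that is, $P_Y\le P_Z$. The divisor
$$
T_Y:=X\times_YX\subset X\times X
$$
has both degrees equal to $d$ and induces $dP_Y$. Each of its components dominates both factors. It is reduced because $f$ is separable.

%%%%%%%%%%%%%%%%%%%%%%
\section{Counting projections}

This section contains two lemmas of linear algebra. Throughout, $H$ is a finite-dimensional Hermitian space. If $\Pi$ is a projection of rank three, we say that a projection $P$ is \emph{close to} $\Pi$ when
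$$
\Tr(P\Pi)\ge \tfrac{11}{4}.
$$
If $P\le P'$ and $P$ is close to $\Pi$, then so is $P'$.

\begin{lem}\label{l-random}
Let $H=H_1\oplus\dots\oplus H_s$ be an orthogonal decomposition with $1\le\dim H_a\le\mu$ for all $a$. Let $P_1,\dots,P_N$, where $N\ge1$, be projections of rank at least three which preserve each $H_a$. Then there is a projection $\Pi$ of rank three such that $P_j$ is close to $\Pi$ for at least
$$
\frac{N}{(\dim H)^3\,12^{3(\mu-1)}}
$$
indices $j$.
\end{lem}

\begin{proof}
\emph{Step 1.} We construct $\Pi$ at random. Consider the triples $(a_1,a_2,a_3)$ in $\{1,\dots,s\}$ in which each $a$ occurs at most $\dim H_a$ times. There are at most $(\dim H)^3$ of them, and we choose one uniformly. Then, for $i=1,2,3$ in turn, we choose $w_i$ uniformly on the unit sphere of the nonzero space
$$
U_i=H_{a_i}\cap\{w_1,\dots,w_{i-1}\}^\perp .
$$
Let $\Pi$ be the projection onto the span of the orthonormal vectors $w_1,w_2,w_3$. For any projection $P$ we have $\Tr(P\Pi)=\sum|Pw_i|^2$.\\

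\emph{Step 2.} Fix $P=P_j$. Its image is the sum of the spaces $\im P\cap H_a$. So there is a triple in which each $a$ occurs at most $\dim(\im P\cap H_a)$ times. This triple is chosen with probability at least $(\dim H)^{-3}$, and we condition on that event.

Whatever $w_1,\dots,w_{i-1}$ are, the space $\im P\cap U_i$ contains a unit vector $v$. Indeed, fewer than $\dim(\im P\cap H_{a_i})$ of the earlier vectors lie in $H_{a_i}$, and the others are orthogonal to $H_{a_i}$.

If $w$ is uniform on the unit sphere of $\C^n$ and $v$ is a unit vector, then the probability that $|\langle w,v\rangle|^2\ge 1-\delta$ is $\delta^{n-1}$, for $0<\delta<1$. This is because the squared moduli of the coordinates of $w$ are uniformly distributed on the standard simplex. Since $|Pw_i|\ge|\langle w_i,v\rangle|$ and $\dim U_i\le\mu$, the conditional probability that $|Pw_i|^2\ge\frac{11}{12}$, given the earlier vectors, is at least $12^{-(\mu-1)}$.\\

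\emph{Step 3.} It follows that each $P_j$ is close to $\Pi$ with probability at least $(\dim H)^{-3}12^{-3(\mu-1)}$. Summing over $j$ bounds from below the expected number of indices with $P_j$ close to $\Pi$. Some $\Pi$ achieves at least the expected number.
\end{proof}

\begin{lem}\label{l-moment}
Let $\Pi$ be a projection of rank three and let $b\ge1$. Let $M_1,\dots,M_n$ be self-adjoint operators on $H$. Assume that

$(1)$ $\Tr(M_i^2)\le 2b$ and $\Tr(M_i\Pi)\ge\frac52$ for all $i$, and

$(2)$ $\Tr(M_iM_j)\le2$ for all $i\ne j$.

Then $n\le 24(b-1)$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. Put $S=\sum M_i$. By the Cauchy--Schwarz inequality,
$$
\tfrac{25}{4}n^2\le \Tr(S\Pi)^2\le 3\Tr(S^2)\le 6bn+6n(n-1).
$$
Dividing by $n$ gives $n/4\le 6(b-1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{The intersection inequalities}

We now produce operators to which Lemma \ref{l-moment} applies, first for curves and then in higher dimension.

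\begin{prop}\label{p-max}
Let $X$ be a curve, $H$ the Hermitian space attached to $J_X$, and $\Pi$ a projection of $H$ of rank three. Let $Z$ be a subcover of $X$. Then there are at most $24(g(Z)-1)$ subcovers $Y$ which are maximal in $Z$ and for which $P_Y$ is close to $\Pi$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $e$ be the degree of $X\to Z$. Let $Y$ be maximal in $Z$, and let $d\ge 2e$ be the degree of $X\to Y$. Put
$$
M_Y=\frac{dP_Y-eP_Z}{d-e}.
$$
This operator is $1$ on $\im P_Y$, it is $-e/(d-e)\in[-1,0)$ on $\im P_Z\cap\ker P_Y$, and it is $0$ on $\ker P_Z$. Therefore
$$
\Tr(M_Y^2)\le 2g(Z)\quad\text{and}\quad M_Y\ge 2P_Y-1.
$$
If $P_Y$ is close to $\Pi$, the second inequality gives
$$
\Tr(M_Y\Pi)\ge 2\cdot\tfrac{11}{4}-3=\tfrac52 .
$$

\emph{Step 2.} The divisor $T_Y$ is reduced and contains $T_Z$. So
$$
D_Y:=T_Y-T_Z
$$
is effective and has no component in common with $T_Z$. Both of its degrees are $d-e$, and it induces $(d-e)M_Y$.

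Let $Y'\neq Y$ be another subcover which is maximal in $Z$, and let $d'$ be the degree of $X\to Y'$. By maximality, $k(Y)$ and $k(Y')$ generate $k(Z)$. Suppose that $C$ is a component of both $T_Y$ and $T_{Y'}$. The projections of $X\times X$ give two embeddings $k(X)\to k(C)$. They agree on $k(Y)$ and on $k(Y')$, hence on $k(Z)$. Thus $C$ is a component of $T_Z$. This shows that $D_Y$ and $D_{Y'}$ have no common component.\\

\emph{Step 3.} By Step 2 and \eqref{e-weil},
$$
0\le D_Y\cdot D_{Y'}=(d-e)(d'-e)\bigl(2-\Tr(M_YM_{Y'})\bigr).
$$
So Lemma \ref{l-moment}, with $b=g(Z)$, applies to any finite set of the subcovers in question.
\end{proof}

\subsection{Fibrations over curves.}\label{ss-hodge}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $L$ be an ample class. Put $V=H^0(X,\Omega_X^1)$ and $H=H^1(X,\C)=V\oplus\overline V$. We give $V$ the Hermitian product
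$$
\langle\alpha,\beta\rangle=\int_X i\alpha\wedge\bar\beta\wedge L^{n-1}.
$$
We give $\overline V$ the conjugate product and make the two summands orthogonal. This is the Hodge metric of the polarized Hodge structure $H^1(X,\Q)$.

The complexified endomorphism algebra $R$ of this Hodge structure is closed under adjoints, and it is the opposite algebra of $\End(\Alb(X))\otimes\C$. Hence $H$ is an orthogonal sum of irreducible $R$-modules of dimension at most $\mu(\Alb(X))$.

By a \emph{fibration} we mean a surjective morphism $f\colon X\to Y$ with connected fibres onto a curve of genus at least two, taken up to isomorphism of $Y$. Since $f^*H^1(Y,\Q)$ is a Hodge substructure, the projection $P_f$ onto $f^*H^1(Y,\C)$ belongs to $R$. Its rank is $2g(Y)\ge4$.

\begin{prop}\label{p-hodge}
If $f\colon X\to Y$ and $f'\colon X\to Y'$ are distinct fibrations, then $\Tr(P_fP_{f'})<2$.
\end{prop}

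\begin{proof}
\emph{Step 1.} By the Hodge index theorem, the Hermitian form $(x,y)=\int_X x\,\bar y\,L^{n-2}$ on $H^{1,1}(X)$ is nondegenerate with exactly one positive eigenvalue. Let $F,F'$ be the classes of the fibres, and put
$$
a=(L,F),\qquad b=(L,F'),\qquad c=(F,F').
$$
Clearly $a,b>0$. Also $c>0$, because $f'$ is not constant on a general fibre of $f$. As $(F,F)=(F',F')=0$, the form is negative definite on the orthogonal complement $W$ of $F$ and $F'$. Write
$$
L=\tfrac bcF+\tfrac acF'+w,\qquad w\in W.
$$
From $(L,L)>0$ we get $-(w,w)<2ab/c$.\\

\emph{Step 2.} Take orthonormal bases of the holomorphic $1$-forms on $Y$ and on $Y'$, and let $\alpha_j$ and $\beta_l$ be their pullbacks. In the cohomology of $X$ we have
$$
i\alpha_j\wedge\bar\alpha_{j'}=\delta_{jj'}F,\qquad i\beta_l\wedge\bar\beta_{l'}=\delta_{ll'}F',\qquad \alpha_j\wedge\alpha_{j'}=\beta_l\wedge\beta_{l'}=0.
$$
Put $z_{jl}=i\alpha_j\wedge\bar\beta_l$. By these relations, the classes $z_{jl}$ and $\bar z_{jl}$ lie in $W$, they are pairwise orthogonal, and each has square $-c$ for the Hermitian form. Bessel's inequality in $W$ gives
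$$
\frac2c\sum_{j,l}|\langle\alpha_j,\beta_l\rangle|^2=\frac2c\sum_{j,l}|(z_{jl},L)|^2\le-(w,w)<\frac{2ab}{c}.
$$
The $\alpha_j/\sqrt a$ form an orthonormal basis of $\im P_f\cap V$, and the $\beta_l/\sqrt b$ form one of $\im P_{f'}\cap V$. So the trace of $P_fP_{f'}$ on $V$ is less than $1$. The trace on $\overline V$ is the same.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.} Let $H$ be the Hermitian space attached to $J_X$, and fix a projection $\Pi$ of rank three. Let $\mathcal S(\Pi)$ be the set of subcovers $Y$ with $P_Y$ close to $\Pi$.

Any $Y\in\mathcal S(\Pi)$ is the last term of a chain
$$
X=Y_0,\ Y_1,\ \dots,\ Y_t=Y
$$
in which each $Y_{j+1}$ is maximal in $Y_j$. Since $P_Y\le P_{Y_j}$, the whole chain lies in $\mathcal S(\Pi)$. By \eqref{e-hurwitz} we have $g(Y_j)-1\le 2^{-j}(g-1)$, so $t\le T:=\lfloor\log(g-1)\rfloor$. By Proposition \ref{p-max}, once $Y_j$ is given there are at most $24\cdot2^{-j}(g-1)$ choices for $Y_{j+1}$. For $j<T$ this bound is at least $48$. Hence
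$$
|\mathcal S(\Pi)|\le\sum_{t=0}^T\ \prod_{j=0}^{t-1}\frac{24(g-1)}{2^j}\le 2\prod_{j=0}^{T-1}\frac{24(g-1)}{2^j}.
$$
Put $\lambda=\log g\ge T$. The logarithm of the last product is at most
$$
T\lambda-\tfrac12T^2+(\tfrac12+\log24)T\le\tfrac12\lambda^2+6\lambda .
$$
Therefore $|\mathcal S(\Pi)|\le 2g^{\frac12\log g+6}$ for every $\Pi$.\\

\emph{Step 2.} Take any $N\ge1$ distinct subcovers of $X$. By \ref{ss-end} and \ref{ss-corr}, their projections satisfy the assumptions of Lemma \ref{l-random}, with $\dim H=2g$. Combining that lemma with Step 1, we get
$$
N\le (2g)^3\,12^{3(\mu-1)}\cdot 2g^{\frac12\log g+6}\le 12^{3\mu}\,g^{\frac12\log g+9}.
$$
This is the upper bound.\\

\emph{Step 3.} We turn to the examples. Let $r\ge5$, and let $a_0,\dots,a_r\in\C$ be algebraically independent over $\Q$. Let $X$ be the curve whose function field is generated over $\C(x)$ by the square roots of
$$
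(x-a_0)(x-a_i),\qquad 1\le i\le r.
$$
It is a Galois cover of $\mathbb P^1$ with group $G=(\Z/2)^r$, ramified with index two over the $r+1$ points $a_i$. So $g-1=2^{r-2}(r-3)$, and $\log g=r+O(\log r)$.

The nontrivial characters of $G$ correspond to the nonempty subsets $S\subseteq\{0,\dots,r\}$ of even size. The quotient of $X$ by the kernel of such a character is the curve
$$
C_S\colon\ y^2=\prod_{i\in S}(x-a_i).
$$
Fix $S$ with $|S|=6$, so that $C_S$ has genus two. Every subgroup of the corresponding kernel $(\Z/2)^{r-1}$ gives a subcover of $X$, and different subgroups give different subcovers. Split this kernel into two summands whose dimensions differ by at most one. Counting the graphs of linear maps between them, we find
$$
N(X)\ge2^{\lfloor (r-1)^2/4\rfloor}=g^{(\frac14-o(1))\log g}.
$$

\emph{Step 4.} We check that $\mu(X)=1$. The decomposition of $H^1(X,\Q)$ under $G$ shows that $J_X$ is isogenous to the product of the Jacobians $J_S$ of the curves $C_S$ with $|S|\ge4$.

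If $|S|=4$, then $J_S$ is an elliptic curve with transcendental $j$-invariant, so $\End(J_S)=\Z$. For $|S|\ge6$ we use Zarhin's theorem \cite{Zarhin}: if a polynomial $p$ of degree $n\ge5$ over a field of characteristic zero has Galois group $\mathfrak S_n$, then the Jacobian of $y^2=p(x)$ has geometric endomorphism ring $\Z$. This applies to $\prod_{i\in S}(x-a_i)$ over the field generated by its coefficients. So again $\End(J_S)=\Z$.

Suppose that $J_S$ and $J_{S'}$ are isogenous with $S\neq S'$. We may assume that there is $i\in S\setminus S'$. Let $K\subset\C$ be the algebraic closure of $\Q(a_j: j\ne i)$. Since $J_{S'}$ is defined over $K$, so is $J_S$, together with its polarization. By the Torelli theorem $C_S$ is defined over $K$, hence all cross-ratios of its branch points lie in $K$. This is false for a cross-ratio involving $a_i$. Therefore $\End(J_X)\otimes\Q$ is a product of copies of $\Q$, and $\mu(X)=1$.
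\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fixed}]
\emph{Step 1.} We may assume $h\le g$. Put $\mu=\mu(X)$, and apply \ref{ss-end} to $B=J_Y\times J_X$ with the product polarization. Let $E_Y,E_X\in R$ be the projections given by the two factors. Each $E_XH_a$ is either zero or an irreducible module over $E_XRE_X=\End(J_X)\otimes\C$. So $\dim E_XH_a\le\mu$. Since $E_Y$ has rank $2h\ge4$, we can fix orthonormal vectors $v_1,v_2,v_3$ with $v_i\in E_YH_{a_i}$ for suitable indices $a_i$. Let $\Pi$ be the projection onto their span.

For a finite separable morphism $f\colon X\to Y$ of degree $d$, put
$$
\Phi_f=d^{-1/2}f^*\in E_XRE_Y.
$$
Then $\Phi_f^\dagger\Phi_f=E_Y$, so $\Phi_fv_i$ is a unit vector of $E_XH_{a_i}$. If $f'\neq f$ has degree $d'$, then the graphs of $f$ and $f'$ have non-negative intersection number. By \eqref{e-weil} this means that
$$
\Tr(\Phi_{f'}^\dagger\Phi_f)\le\frac{d+d'}{\sqrt{dd'}}.
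$$

\emph{Step 2.} We sort the morphisms into classes. By the Hurwitz formula, $d\le x:=(g-1)/(h-1)$. So $\lfloor\log d\rfloor$ takes at most $\lfloor\log x\rfloor+1\le x$ values.

Comparing volumes shows that a maximal $\frac14$-separated subset of the unit sphere of $E_XH_{a_i}$ has at most $9^{2\mu}$ points. Hence this sphere can be partitioned into at most $9^{2\mu}$ pieces of diameter at most $\frac12$.

Put two morphisms in the same class if they have the same value of $\lfloor\log d\rfloor$ and if, for each $i$, their vectors $\Phi_fv_i$ lie in the same piece. There are at most $9^{6\mu}x$ classes.\\

\emph{Step 3.} Let $f_1,\dots,f_n$ be distinct morphisms in one class. Put $S=\sum\Phi_{f_j}$ and $\Psi=\Phi_{f_1}\Pi$. Then $\Tr(\Psi^\dagger\Psi)=3$. Two unit vectors at distance at most $\frac12$ have an inner product with real part at least $\frac78$, so
$$
\re\Tr(\Psi^\dagger\Phi_{f_j})=\sum_{i=1}^3\re\langle\Phi_{f_j}v_i,\Phi_{f_1}v_i\rangle\ge\tfrac{21}{8}.
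$$
The degrees of the $f_j$ differ by factors less than $2$. Thus Step 1 and the Cauchy--Schwarz inequality give
$$
\tfrac{147}{64}n^2=\tfrac13\left(\tfrac{21}{8}n\right)^2\le\Tr(S^\dagger S)\le 2hn+\tfrac{3}{\sqrt2}n^2 .
$$
Since $\frac{147}{64}-\frac3{\sqrt2}>\frac16$, we get $n\le12h$. The total number of morphisms is therefore at most
$$
12h\cdot 9^{6\mu}\,\frac{g-1}{h-1}\le 24\cdot9^{6\mu}(g-1).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-pencils}]
We use the notation of \ref{ss-hodge}, where $\dim H=2q$. We may assume that there is at least one fibration, so that $q\ge2$. Fix a projection $\Pi$ of rank three. By Proposition \ref{p-hodge}, Lemma \ref{l-moment} applies with $b=q$ to the projections $P_f$ which are close to $\Pi$. So there are at most $24(q-1)$ of them. By Lemma \ref{l-random}, any finite set of fibrations has at most
$$
(2q)^3\,12^{3(\mu-1)}\cdot24(q-1)\le 12^{3\mu}q^4
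$$
elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with the Ekedahl--Serre problem}

We finish by describing what stands between Theorem \ref{t-main} and a subexponential bound for all complex curves.

Fix $\epsilon>0$, and let $X$ be a complex curve of large genus with $\log N(X)\ge\epsilon g$. Since $3\log12<11$, the theorem gives $\mu(X)\ge\epsilon g/12$. By \ref{ss-end} we can write $\mu(X)=me$. Here $m$ is the multiplicity in $J_X$ of a simple abelian variety $A$, and $\End(A)\otimes\Q$ has dimension $e^2$ over its centre.

The space $H_1(A,\Q)$ is a module over this division algebra, so $e^2\le2\dim A$. Also $m\dim A\le g$. Hence $\mu(X)\le g\sqrt{2/\dim A}$, and we obtain
$$
\dim A\le\frac{288}{\epsilon^2}\qquad\text{and}\qquad m\ge\frac{\epsilon^2}{288}\,g.
$$

Consequently, $\log N(X)=o(g)$ holds for all complex curves provided that, for each fixed $a$, an abelian variety of dimension $a$ can occur in a Jacobian of dimension $g$ only with multiplicity $o(g)$. We do not know whether this is true. It is close to the question of Ekedahl and Serre \cite{ES}, who asked whether the genus of a complex curve is bounded when its Jacobian is isogenous to a product of elliptic curves.

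Our upper bounds use only the intersection numbers of correspondences taken two at a time. A full answer to Question \ref{q} seems to need further input for Jacobians with highly repeated factors.

%%%%%%%%%%%%%%%%%%%%%%
\end{document}
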